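\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ut}{\mathfrak{u}}
\newcommand{\mt}{\mathfrak{m}}
\newcommand{\rt}{\mathfrak{r}}
\newcommand{\zt}{\mathfrak{z}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}

\title{Rook placements in arbitrary root systems\\ and coadjoint orbits of unipotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

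\begin{document}
\maketitle

\section{Introduction and statements of the main results}

Let $\Phi$ be a reduced irreducible root system and $k$ an algebraically closed field whose characteristic $p$ is zero or good for $\Phi$. (Thus $p\neq2$ outside type $A$, $p\neq3$ in the exceptional types, and $p\neq5$ in type $E_8$.) Let $G$ be the adjoint group over $k$ with root system $\Phi$, $T$ a maximal torus, and $U$ the maximal unipotent subgroup determined by the positive roots $\Phi^+$. Its Lie algebra $\ut$ is spanned by the vectors $e_\alpha$, $\alpha\in\Phi^+$, of a Chevalley basis. We write $e_\alpha^*$ for the dual basis of $\ut^*$.

A subset $D\subset\Phi^+$ is a \emph{rook placement} if its roots have pairwise non-positive inner products. It is \emph{non-singular} if no difference of two of its roots is a root. This is automatic in the simply laced types. Given non-zero scalars $\xi=(\xi_\beta)_{\beta\in D}$, put
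\[
f=f_{D,\xi}=\sum_{\beta\in D}\xi_\beta e_\beta^*,
\]
and let $\Omega=\Omega_{D,\xi}$ be the coadjoint $U$-orbit of $f$. Every orthogonal subset is a rook placement, and its orbits are also orbits of non-singular orthogonal subsets (Remark~\ref{rem_sing}).

To pass from $\Omega$ to a representation by the orbit method \cite{Ki}, \cite{Ka}, one needs a \emph{polarization} at $f$. This is a subalgebra of $\ut$ which is a maximal isotropic subspace for the form $B_f(x,y)=f([x,y])$. For orthogonal $D$, polarizations and $\dim\Omega$ were found by Panov \cite{Pa} in type $A$ and by Ignatyev \cite{Ig1} in types $B$, $C$, $D$; see also \cite{IVe}, \cite{Ve}. For arbitrary $\Phi$ and orthogonal $D$, Ignatyev \cite{Ig2} proved that $\dim\Omega$ is independent of $\xi$ and is at most $l(\sigma)-|D|$. Here $\sigma$ is the product of the reflections in the roots of $D$, and $l$ is the length in the Weyl group. He left open the exact value and the construction of a polarization. For non-orthogonal rook placements, both problems were solved in type $A$ by Ignatyev and Vasyukhin \cite{IVa}.

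We solve both problems for all non-singular rook placements in all root systems. From now on $D$ is a non-singular rook placement, unless stated otherwise.

\bigskip
For $Q\subset\Phi$, let $\Gamma(Q)=\Gamma_D(Q)$ be the graph with vertex set $Q$ in which $\alpha$ and $\gamma$ are joined if $\alpha+\gamma\in D$. Let $\nu(Q)$ be its \emph{matching number}, the largest number of pairwise disjoint edges, and put $\nu=\nu(\Phi^+)$. A set $Q\subset\Phi^+$ is \emph{closed} if $(Q+Q)\cap\Phi\subset Q$. In this case $\ut_Q=\sum_{\alpha\in Q}ke_\alpha$ is a subalgebra. A root of $Q$ is \emph{indecomposable} in $Q$ if it is not in $Q+Q$. Section~\ref{sect_pol} studies the following procedure.
\begin{quote}
Start with $Q=\Phi^+$. As long as $\Gamma(Q)$ has an edge, delete from $Q$ any indecomposable root $\alpha$ such that $\nu(Q\setminus\{\alpha\})<\nu(Q)$.
\end{quote}

\begin{theorem}\label{th_pol}
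Whatever choices are made, the procedure can be continued until no edges remain, and it ends after $\nu$ steps at a closed set $P$. The subalgebra $\ut_P$ is a polarization of $\ut$ at $f_{D,\xi}$ for every $\xi$.
\end{theorem}

So there is always a polarization that is spanned by root vectors and depends on neither $\xi$ nor $k$. In types $B$ and $D$, the polarizations of \cite{Ig1} do not have this form in general. The theorem fails for every bad prime (Remark~\ref{rem_bad}).

Section~\ref{sect_dim} concerns the dimension. For orthogonal $D$, let $\Phi_\sigma=\{\alpha\in\Phi^+\mid\sigma\alpha<0\}$ and $H=\sum_{\beta\in D}\beta^\vee$, where $\beta^\vee=2\beta/(\beta,\beta)$. Let $\Theta$ be the set of roots $\theta$ such that $(\theta,H)\geqslant3$ and $\theta-\beta\in\Phi_\sigma$ for every $\beta\in D$ with $(\theta,\beta)>0$. Define the defect by
\[
\vartheta=\frac12\sum_{\theta\in\Theta}\bigl((\theta,H)-2\bigr).
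\]

\begin{theorem}\label{th_dim}
{\rm a)} One has $\dim\Omega_{D,\xi}=2\nu$.

{\rm b)} If $D$ is orthogonal, then $\dim\Omega_{D,\xi}=l(\sigma)-|D|-2\vartheta$. In particular, the bound $l(\sigma)-|D|$ is attained if and only if $\Theta=\varnothing$.
\end{theorem}

The inequality $\rk B_f\leqslant2\nu$ is elementary. Equality is classical for a skew-symmetric matrix whose non-zero entries above the diagonal are independent variables \cite{Tu}; see \cite{BD} for an application to two-step nilpotent Lie algebras. In our case each $\xi_\beta$ occurs in many entries, so the difficulty is to exclude cancellation. Cancellation does occur for singular rook placements, and formula a) is false for them (Remark~\ref{rem_sing}). We do not treat rook placements that are both singular and non-orthogonal.

The same section contains a proof of the following result.

\begin{theorem}\label{th_sep}
Let $D$ and $D'$ be non-singular rook placements. If $\Omega_{D,\xi}=\Omega_{D',\xi'}$, then $D=D'$ and $\xi=\xi'$.
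\end{theorem}

For $D=D'$ and $k=\C$ this is Conjecture~1.5 of Ignatev and Surkov \cite{ISu}. It was known in the classical types as a consequence of Andr\'e's work \cite{An}, for $G_2$ and for orthogonal subsets of $F_4$ \cite{ISu}, and for certain orthogonal subsets in type $E$ \cite{ISh}.

In Section~\ref{sect_proofs} we turn to the finite group $U(q)=U(\F_q)$. Let $x_\alpha(c)$ denote the root elements, $U_P(q)$ the subgroup generated by those with $\alpha\in P$, and $\chi$ a non-trivial additive character of $\F_q$. Let $\mathcal B$ be the Kostant cascade \cite{Ko}, and put $\mu=(|\Phi^+|-|\mathcal B|)/2$.

\begin{corollary}\label{cor_rep}
Suppose that $p$ is at least the Coxeter number of $\Phi$.

{\rm a)} If all $\xi_\beta$ lie in $\F_q^\times$, then $\prod_{\alpha\in P}x_\alpha(c_\alpha)\mapsto\chi\bigl(\sum_{\beta\in D}\xi_\beta c_\beta\bigr)$ is a linear character of $U_P(q)$. It induces an irreducible representation of $U(q)$ of dimension $q^\nu$. Distinct pairs $(D,\xi)$ give non-isomorphic representations.

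{\rm b)} The dimensions of the irreducible complex representations of $U(q)$ are exactly $1,q,\ldots,q^\mu$. All of them are realized by orthogonal subsets.
\end{corollary}

For the list of dimensions in the classical types see \cite{Ig1} and the references there. In the exceptional types other than $E_8$, the characters of each degree were counted by computer in \cite{GMR}. Section~\ref{sect_proofs} ends with the proof of Proposition~\ref{prop_key}, the technical statement on which Theorem~\ref{th_pol} rests.

\section{A polarization spanned by root vectors}\label{sect_pol}

Put $\tor=\mathrm{Lie}(T)=\mathrm{Hom}(\Z\Phi,k)$. For $x=\sum c_\alpha e_\alpha$, let $\Supp x=\{\alpha\mid c_\alpha\neq0\}$. Sums of sets are always taken elementwise. We often use two standard facts about roots. First, if two distinct roots have a positive inner product, then their difference is a root. Second, vectors that lie in an open half-space and have pairwise non-positive inner products are linearly independent.

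Following Dynkin \cite{Dy}, call $A\subset\Phi$ a \emph{$\pi$-system} if it is linearly independent and no difference of two of its elements is a root. Thus the non-singular rook placements are the $\pi$-systems contained in $\Phi^+$. We collect the known properties of $\pi$-systems that we need.

\begin{lemma}\label{lem_pi}
Let $A$ be a $\pi$-system.

{\rm a)} The set $A$ is a base of the root system $\Phi\cap\Z A$. Hence the sum $H_A$ of the positive coroots of this system is a combination of the elements of $A$ with strictly positive coefficients, and $(\alpha,H_A)=2$ for $\alpha\in A$.

{\rm b)} The group $\Z\Phi/\Z A$ has no $p$-torsion. Hence the map $\tor\to k^A$, $h\mapsto(h(\alpha))_{\alpha\in A}$, is surjective.

{\rm c)} Let $\Supp x=A$. Let $y\neq0$ be a combination of vectors $e_\gamma$ with $(\gamma,H_A)<0$ and $\gamma\notin-A$. Then $[x,y]\neq0$.
\end{lemma}

\begin{proof}
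a) Suppose that a root $\gamma$ equals $\gamma_+-\gamma_-$, where $\gamma_\pm$ are non-empty sums of elements of two disjoint subsets of $A$. Choose $\gamma$ with the fewest summands. Since $(\gamma_+,\gamma_-)\leqslant0$, we have $(\gamma,\gamma_+)>0$. So $\gamma-\alpha$ is a root for some summand $\alpha$ of $\gamma_+$, and $\gamma_+=\alpha$ by minimality. In the same way $\gamma_-\in A$, a contradiction.

b) For good $p$, the quotient of $\Z\Phi$ by the lattice of a closed subsystem has no $p$-torsion \cite[I.4.3]{SS}.

c) If $p=0$, then $x$ and $H_A$ belong to an $\mathfrak{sl}_2$-triple, and the claim follows. For good $p$ we use two results.
\begin{itemize}
\item A cocharacter associated with a nilpotent element in a connected reductive subgroup of maximal rank is associated with it in the whole group \cite{FR}.
\item Let the group be $\mathrm{GL}_n$, or simple and simply connected of type other than $A$. Then the centralizer of a nilpotent element in the Lie algebra has only non-negative weights for an associated cocharacter \cite[\S5]{Ja}.
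\end{itemize}
Since $[x,y]$ has no Cartan component, we may replace $G$ by a group of the latter kind. The element $x$ is regular nilpotent for the subgroup of maximal rank with root system $\Phi\cap\Z A$, and $H_A$ is associated with it in this subgroup. So the two results give $[x,y]\neq0$.
\end{proof}

Consider the lattice
\[
\Lambda=\Bigl\{\sum_{\beta\in D}n_\beta\beta\ \Big|\ n_\beta\in\Z,\ \sum_{\beta\in D}n_\beta=0\Bigr\}.
\]
The set $D$ lies in one coset of $\Lambda$, and Lemma~\ref{lem_pi}~a) gives
\begin{equation}\label{eq_Lambda}
\Lambda\cap\Phi=\varnothing.
\end{equation}
Therefore the roots in one coset of $\Lambda$ have pairwise non-positive inner products. If they lie in an open half-space, for instance if they have the same sign, then they form a $\pi$-system.

Let $\langle e_\alpha,e_{-\alpha}\rangle$ be the squared length of a long root divided by $(\alpha,\alpha)$; this integer is non-zero in $k$. Let all other pairings of root vectors, and all pairings with $\tor$, be zero. The relations between the structure constants \cite[Theorem~4.1.2]{Ca} give
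\begin{equation}\label{eq_inv}
\langle[x,y],z\rangle=\langle x,[y,z]\rangle
\end{equation}
for all linear combinations $x,y,z$ of root vectors.

\begin{definition}
A \emph{configuration} is a family $(x_i)_{i\in I}$, $|I|\geqslant3$, of linear combinations of root vectors whose supports $A_i=\Supp x_i$ satisfy the following conditions.
\begin{itemize}
\item[(C1)] Each $A_i$ lies in one coset of $\Lambda$. One of the $A_i$ consists of negative roots, and the others consist of positive roots.
\item[(C2)] $0\in\sum_{i\in I}A_i$.
\item[(C3)] If $i\neq j$ and $\gamma$ is a root in $\sum_{l\neq i,j}A_l$, then $\langle[x_i,x_j],e_\gamma\rangle=0$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop_key}
There are no configurations.
\end{proposition}

The proof is given in Section~\ref{sect_proofs} and uses nothing that comes after this point. We apply the proposition to the radical of $B_f$.

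\begin{lemma}\label{lem_rad}
Let $Q\subset\Phi^+$ be closed, let $\rt$ be the radical of the restriction of $B_f$ to $\ut_Q$, and let $R=\bigcup_{x\in\rt}\Supp x$. Then no root of $D$ is a sum of two or more roots of $R$, even if repetitions are allowed.
\end{lemma}

\begin{proof}
Suppose that $\alpha_1+\ldots+\alpha_s\in D$, where $\alpha_i\in R$ and $s\geqslant2$ is as small as possible. The radical $\rt$ is a subalgebra. It is graded by $\Z\Phi/\Lambda$, because $D$ lies in one coset of $\Lambda$. Choose homogeneous $x_i\in\rt$ with $\alpha_i\in\Supp x_i$. Let $x_0$ be the vector with support $-D$ such that $f=\langle x_0,\cdot\,\rangle$ on $\ut$. The family $(x_0,\ldots,x_s)$ satisfies (C1) and (C2). We show that it satisfies (C3), which contradicts Proposition~\ref{prop_key}.

Consider a pair $0,j$. A root $\gamma\in\sum_{l\neq0,j}A_l$ is a sum of roots of $Q$, so it lies in $Q$. (If there are several summands, subtract one having a positive inner product with $\gamma$, and use induction.) Hence $\langle[x_0,x_j],e_\gamma\rangle=f([x_j,e_\gamma])=0$.

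Now let $i,j\geqslant1$. Here $\gamma=-\beta+\delta$, where $\beta\in D$ and $\delta$ is a sum of $s-2$ roots of $R$. Suppose that $\langle[x_i,x_j],e_\gamma\rangle\neq0$. Then $-\gamma\in\Supp[x_i,x_j]\subset R$, so $\beta$ is a sum of $s-1$ roots of $R$. By minimality $s=2$, and $\beta\in\Supp[x_1,x_2]$. But for all $h\in\tor$,
\[
f([h,[x_1,x_2]])=f([[h,x_1],x_2])+f([x_1,[h,x_2]])=0.
\]
By Lemma~\ref{lem_pi}~b) applied to $D$, this means that $\Supp[x_1,x_2]$ does not meet $D$. So (C3) holds.
\end{proof}

The rest of the argument is the usual descent to a subalgebra of codimension one containing the radical, which goes back to \cite{Ki}. Lemma~\ref{lem_rad} lets us choose this subalgebra to be spanned by root vectors.

\begin{proof}[Proof of Theorem~\ref{th_pol}]
For closed $Q$, let $r(Q)$ be the rank of $B_f$ on $\ut_Q$. The matrix of this form has a non-zero principal Pfaffian of size $r(Q)$. A non-zero term of this Pfaffian gives $r(Q)/2$ disjoint edges of $\Gamma(Q)$. So $r(Q)\leqslant2\nu(Q)$. We prove by induction on $|Q|$ that
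\begin{equation}\label{eq_rank}
r(Q)=2\nu(Q).
\end{equation}
This is clear if $\Gamma(Q)$ has no edges. Otherwise some $\beta\in D$ lies in $Q+Q$, and so is a sum of two or more indecomposable roots of $Q$. By Lemma~\ref{lem_rad}, one of them, say $\alpha$, is not in $R$. The set $Q'=Q\setminus\{\alpha\}$ is closed, and the hyperplane $\ut_{Q'}$ of $\ut_Q$ contains the radical. Therefore
\[
r(Q)=r(Q')+2=2\nu(Q')+2\geqslant2\nu(Q).
\]
This proves (\ref{eq_rank}), and also shows that $\nu(Q')<\nu(Q)$.

Thus the procedure can be continued whenever an edge remains. Each step keeps $Q$ closed and lowers $\nu(Q)$ by exactly one. The final set $P$ is therefore closed, and $|\Phi^+\setminus P|=\nu$. Since $\Gamma(P)$ has no edges, $\ut_P$ is isotropic. Its codimension is $\frac12\rk B_f$ by (\ref{eq_rank}), so it is maximal isotropic.
\end{proof}

The proof works with any closed set in place of $\Phi^+$, for example for the nilradical of a parabolic subalgebra.

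\begin{example}
Let $\Phi=F_4$, and write roots by their coefficients in Bourbaki's numbering. The set $D=\{1111,1120,0121\}$ is a non-singular rook placement, and it is not orthogonal. Apart from isolated vertices, $\Gamma(\Phi^+)$ consists of the hexagon with consecutive vertices
\[
1000,\quad0111,\quad0010,\quad1110,\quad0001,\quad0120
\]
and the path $1100$, $0011$, $0110$. So $\nu=4$. Deleting $1000$, $0010$, $0001$, $0011$ in this order gives a polarization.
\end{example}

\begin{remark}\label{rem_bad}
Let $p$ be bad, and let $x$ be the sum of the simple root vectors. By Springer's computation \cite[\S2]{Sp}, there is $j\geqslant1$ such that $\mathrm{ad}\,x$ does not map the span of the root vectors of height $j$ onto the span of those of height $j+1$. Choose $f\neq0$, supported in height $j+1$, that annihilates the image. Roots of equal height form a non-singular rook placement, so $f=f_{D,\xi}$. The vector $x$ lies in the radical of $B_f$, hence in every maximal isotropic subspace. But no proper closed subset of $\Phi^+$ contains all simple roots. The set $P$ is defined independently of $k$, and it is proper because $\Gamma(\Phi^+)$ has edges. So $\ut_P$ is not a polarization, and $\rk B_f<2\nu$.
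\end{remark}

\section{The dimension of the orbit and separation of orbits}\label{sect_dim}

\begin{proof}[Proof of Theorem~\ref{th_dim}]
a) In zero or good characteristic, the orbit maps for the coadjoint action of $U$ are separable \cite[Theorem~1.1]{GMR}. Hence $\dim\Omega=\rk B_f$, which is $2\nu$ by (\ref{eq_rank}).

b) Let $\widetilde\Gamma$ be the graph on $\Phi$ that joins $\alpha\in\Phi^+$ to $\alpha-\beta$ whenever $\beta\in D$ and $\alpha-\beta$ is a negative root. Its edges are the pairs $\{\alpha,-\gamma\}$ and $\{\gamma,-\alpha\}$, where $\{\alpha,\gamma\}$ is an edge of $\Gamma(\Phi^+)$. So it has $2\nu$ disjoint edges. The $2\nu$ vertices of $\pm(\Phi^+\setminus P)$ meet every edge. Hence the matching number of $\widetilde\Gamma$ is $2\nu$.

Split $\Phi$ into classes modulo $\Z D$. Every edge lies within one class. The class of zero is $\pm D$; it contains no edges and $|D|$ elements of $\Phi_\sigma$. For any other class $K$, let $l_K=|K\cap\Phi_\sigma|$, and let $\nu_K$ be the matching number of $\widetilde\Gamma$ on $K$. Then
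\begin{equation}\label{eq_sum}
l(\sigma)-|D|-2\nu=\sum_K(l_K-\nu_K).
\end{equation}

Over $\C$, the root vectors with roots in $K$ span a module over the product of the algebras $\mathfrak{sl}_2$ attached to the roots of $D$. Its weights have multiplicity one, and the parity of each $(\gamma,\beta^\vee)$ is constant on $K$. Two irreducible constituents would therefore share a weight, so the module is irreducible. If $\theta$ is its highest root, then
\[
K=\Bigl\{\theta-\sum_{\beta\in D}j_\beta\beta\ \Big|\ 0\leqslant j_\beta\leqslant n_\beta\Bigr\},\qquad n_\beta=(\theta,\beta^\vee),
\]
and $\sigma$ acts by $j_\beta\mapsto n_\beta-j_\beta$. Put $n=\sum n_\beta=(\theta,H)$. Let $K_j$ be the layer $\sum j_\beta=j$, so that $\sigma K_j=K_{n-j}$. If $n_\beta>0$, then $2(\theta,\beta)\geqslant(\theta,\theta)$. Hence
\[
(\theta,\theta)\geqslant\sum_{\beta\in D}\frac{(\theta,\beta)^2}{(\beta,\beta)}=\frac12\sum_{\beta\in D}n_\beta(\theta,\beta)\geqslant\frac n4(\theta,\theta).
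\]
So $n\leqslant4$, and $n=4$ forces $\theta\in\R D$. In particular, every root of $\Theta$ is the highest root of its class. By (\ref{eq_sum}) it suffices to show that $l_K-\nu_K$ equals $n-2$ if $\theta\in\Theta$, and equals zero otherwise.

The map $-\sigma$ takes $K$ to $-K$ and preserves $D$, $\Phi_\sigma$ and $\Theta$. Also $\nu_{-K}=\nu_K$. So we may replace $K$ by $-K$. The vector $\gamma+\sigma\gamma$ is the same for all $\gamma\in K$, and we may assume that its height is non-positive. Then all roots of $K^+=K\cap\Phi^+$ lie in $\Phi_\sigma$. Thus $l_K=|K^+|$ and $K^+\cap\sigma K^+=\varnothing$. The case $K^+=\varnothing$ is trivial, so let $\theta>0$.

Suppose that some $\theta-\beta\in K_1$ is negative, so that $\theta\notin\Theta$. Then all roots of $K$ with $j_\beta>0$ are negative. The edges $\{\gamma,\gamma-\beta\}$, $\gamma\in K^+$, are disjoint, and $\nu_K=l_K$.

Now suppose that $K_0\cup K_1\subset K^+$. Since $K^+\cap\sigma K^+=\varnothing$, we get $n\geqslant3$, and so $\theta\in\Theta$. The vertex $\theta$ is isolated. Put $r=|K_1|$. There are two cases.

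1. $n=3$. Here $K^+=K_0\cup K_1$, and all edges go between $K_1$ and $K_2$. By $\mathfrak{sl}_2$-theory, $\mathrm{ad}\sum_{\beta\in D}e_{-\beta}$ is an isomorphism between the corresponding subspaces. A non-zero term of its determinant gives $r$ disjoint edges. Hence $\nu_K=r=l_K-1$.

2. $n=4$. Here $\sigma=-1$ on $K$. The non-zero $n_\beta$ are $(1,1,1,1)$, $(2,1,1)$ or $(3,1)$. Indeed, $(4)$ would make $2\beta$ a root, and $(2,2)$ would make a difference of two roots of $D$ a root. The size of $K_2$ is $6$, $4$ or $2$ respectively, which is $2(r-1)$ in each case. So $K_2^+=K_2\cap\Phi^+$ has $r-1$ elements, and $l_K=2r$. The edges form two vertex-disjoint graphs, interchanged by $-1$, and one of them joins $K_2^+$ to $K_3$. We check Hall's condition for matching all of $K_2^+$ into $K_3$.
\begin{itemize}
\item For $(1,1,1,1)$, it says that $t\leqslant3$ distinct two-element subsets of a four-element set cover at least $t$ points. This is true.
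\item For $(2,1,1)$, we have $|K_2^+|=2$. Every root of $K_2$ has a successor $\gamma-\beta$ in $K_3$, and all but one have two.
\item For $(3,1)$, the single root of $K_2^+$ has a successor in $K_3$.
\end{itemize}
Hence $\nu_K=2(r-1)=l_K-2$.
\end{proof}

\begin{example}
Let $\Phi=B_7$ and $D=\{\eps_1\pm\eps_6,\ \eps_2,\ \eps_3\pm\eps_7,\ \eps_4+\eps_5\}$, as in \cite[Section~3]{Ig1}. Then $H=2\eps_1+2\eps_2+2\eps_3+\eps_4+\eps_5$. The set $\Theta$ consists of the three roots $\eps_i+\eps_j$ with $i<j\leqslant3$ and the six roots $\eps_i+\eps_j$ with $i\leqslant3<j\leqslant5$. So $\vartheta=6$, in agreement with the value found there.

Let $\Phi=G_2$, with short simple root $\alpha_1$, and let $D=\{2\alpha_1+\alpha_2\}$. Then $l(\sigma)=5$ and $\Theta=\{3\alpha_1+\alpha_2,\ 3\alpha_1+2\alpha_2\}$. So $\vartheta=1$ and $\dim\Omega=2$.
\end{example}

\begin{remark}\label{rem_sing}
Let $D$ be an orthogonal subset containing roots $\beta_0,\beta_1$ such that $\alpha=\beta_1-\beta_0\in\Phi^+$. Then $\alpha$ is long and orthogonal to the other roots of $D$. So $x_\alpha(c)$ changes only the coefficient of $e^*_{\beta_0}$ in $f$, and it can make this coefficient zero. Thus $\beta_0$ can be discarded without changing $\Omega$ (see \cite{Ig1}, \cite{Ig2}). After such deletions, our theorems apply to every orthogonal subset.

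The deletions are necessary. In $C_4$, the sets $\{\eps_1\pm\eps_4,\ \eps_2+\eps_3\}$ and $\{\eps_1+\eps_4,\ \eps_2+\eps_3\}$ give the same orbits, of dimension $8$. Their matching numbers are $5$ and $4$ respectively.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th_sep}]
By Lemma~\ref{lem_pi}~b), the group $\Z\Phi/\Z D$ has a finite quotient, of order invertible in $k$, in which all roots outside $\Z D$ remain non-zero. Its dual is a finite subgroup $S_D\subset T$. A root is trivial on $S_D$ if and only if it lies in $\Z D$. We claim that $f$ is the only point of $\Omega$ fixed by $S_D$.

Let $Z$ be the stabilizer of $f$ in $U$. It contains the root subgroup of every $\alpha\in\Phi^+\cap\Z D$. Indeed, this subgroup changes $e^*_\beta$, $\beta\in D$, only by multiples of $e^*_{\beta-i\alpha}$ with $i\geqslant1$, and $\beta-i\alpha\notin\Phi^+$ by Lemma~\ref{lem_pi}~a).

Let $U_j$ be generated by the root subgroups of height at least $j$. Identify $U_j/U_{j+1}$ with the span of the root vectors of height $j$, and let $\overline Z$ be the image of $Z\cap U_j$ in it. Suppose that $u.f$ is fixed by $S_D$, where $u\in U_j$ has image $\overline u$. For $s\in S_D$ we have $u^{-1}sus^{-1}\in Z$, so $s.\overline u-\overline u\in\overline Z$. The sum $\sum_{s\in S_D}s.\overline u$ involves only roots in $\Z D$, so it also lies in $\overline Z$. Hence $|S_D|\,\overline u\in\overline Z$. A closed subgroup of a vector group is a subspace over the prime field, so $\overline u\in\overline Z$. We can therefore replace $u$ by an element of $uZ\cap U_{j+1}$. Induction on $j$ gives $u.f=f$, which proves the claim.

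Now let $f'=f_{D',\xi'}$ lie in $\Omega$, and let $s\in S_D$. The point $s.f'$ lies in $\Omega=\Omega_{D',\xi'}$ and is fixed by $S_{D'}$. By the claim for $D'$, we have $s.f'=f'$. By the claim for $D$, it follows that $f'=f$.
\end{proof}

\section{Representations of $U(q)$ and the proof of Proposition~\ref{prop_key}}\label{sect_proofs}

Let $p$ be at least the Coxeter number. By \cite{Ka}, the irreducible representations of $U(q)$ correspond bijectively to its coadjoint orbits. The representation attached to a form $\lambda$ has dimension $q^{\rk B_\lambda/2}$. It is induced from the character $\exp y\mapsto\chi(\lambda(y))$ of the exponential of any polarization at $\lambda$.

\begin{proof}[Proof of Corollary~\ref{cor_rep}]
a) The roots of $D$ are isolated vertices of $\Gamma(\Phi^+)$, so $D\subset P$. The logarithm of $\prod x_\alpha(c_\alpha)$ is congruent to $\sum c_\alpha e_\alpha$ modulo $[\ut_P,\ut_P]$. It remains to apply Theorems~\ref{th_pol} and~\ref{th_sep}.

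b) The cascade $\mathcal B$ is orthogonal and non-singular. Over $\C$, its orbits have dimension $2\mu$, and no coadjoint orbit has larger dimension \cite{Ko}. So the matching number of $\Gamma_{\mathcal B}(\Phi^+)$ is $\mu$. Moreover, the minors of $B_\lambda$ of size greater than $2\mu$ are integer polynomials in $\lambda$ that vanish identically. Hence $\rk B_\lambda\leqslant2\mu$ over every field.

Choose positive systems $\Phi^+=\Pi_0,\Pi_1,\ldots,\Pi_N=-\Phi^+$, each obtained from the previous one by changing the sign of one root. The matching numbers of the graphs $\Gamma_{\mathcal B}(\Pi_t)$ go from $\mu$ to $0$, and they change by at most one at each step. So they take every value between $0$ and $\mu$. If $\Pi_t=w\Phi^+$ with $w$ in the Weyl group, then $D=w^{-1}(\mathcal B\cap\Pi_t)$ is a non-singular orthogonal subset of $\Phi^+$, and $\Gamma_D(\Phi^+)\cong\Gamma_{\mathcal B}(\Pi_t)$. Now apply a).
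\end{proof}

It remains to prove Proposition~\ref{prop_key}. We show that in a minimal configuration the affine spans of the supports are parallel. This forces the $x_i$ to commute, contrary to Lemma~\ref{lem_pi}~c).

\begin{proof}[Proof of Proposition~\ref{prop_key}]
Suppose that configurations exist. Choose one with $m=|I|$ minimal and, subject to this, with $\sum|A_i|$ minimal. By (C1) and (\ref{eq_Lambda}), every $A_i$ is a $\pi$-system. For a non-empty proper subset $J\subset I$ with complement $\bar J$, put
\[
A_J=\sum_{i\in J}A_i,\qquad C_J=A_J\cap(-A_{\bar J}),\qquad M_J=C_J\cap\Phi.
\]
By (C2), $C_J$ is not empty. By (C1), its elements are either all non-empty sums of positive roots or all non-empty sums of negative roots. In particular, $0\notin C_J$.

Let $\mt_J$ be the span of the $e_\gamma$, $\gamma\in M_J$, and let $\pr_J$ be the coordinate projection onto $\mt_J$. Since $M_{\bar J}=-M_J$, the pairing between $\mt_J$ and $\mt_{\bar J}$ is perfect. In subscripts we write $i$ for $\{i\}$ and $ij$ for $\{i,j\}$. Condition (C3) then says that
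\begin{equation}\label{eq_comm}
\pr_{ij}[x_i,x_j]=0\quad\text{for all }i\neq j.
\end{equation}

\medskip
\emph{Step 1. For each $j$ we have $M_j=A_j$, and the space}
\[
Y_j=\{y\in\mt_j\mid\pr_{ij}[x_i,y]=0\text{ for all }i\neq j\}
\]
\emph{is the line $kx_j$.}

Replacing $x_j$ by a non-zero $y\in Y_j$ gives a configuration. Indeed, (C2) holds because $\Supp y\subset M_j$. Condition (C3) holds for the pairs containing $j$ by the definition of $Y_j$, and for the other pairs because $\Supp y\subset A_j$. By minimality, every non-zero $y\in Y_j$ has support $A_j$. Hence $\dim Y_j\leqslant1$.

If $\alpha_i\in A_i$, $\alpha_j\in A_j$ and $\alpha_i+\alpha_j\in M_{ij}$, then $\alpha_j\in M_j$. So (\ref{eq_comm}) shows that the non-zero vector $\pr_jx_j$ lies in $Y_j$. Its support is then $A_j$, and both assertions follow.

\medskip
\emph{Step 2. Commuting operators and a bilinear form on $\tor$.}

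Put $\mt_\varnothing=\tor$. For $i\notin J$ with $J\cup\{i\}\neq I$, define
\[
X_i\colon\mt_J\to\mt_{J\cup\{i\}},\qquad X_iy=\pr_{J\cup\{i\}}[x_i,y].
\]
We claim that $X_iX_j=X_jX_i$ on $\mt_J$ whenever $i,j\notin J$ are distinct and $J'=J\cup\{i,j\}\neq I$. For $h\in\tor$ we have $(X_iX_j-X_jX_i)h=[\pr_{ij}[x_i,x_j],h]=0$.

Let $J\neq\varnothing$ and $\delta\in M_J$. Suppose that $\delta+\alpha_i+\alpha_j\in M_{J'}$, where $\alpha_i\in A_i$ and $\alpha_j\in A_j$. Then
\[
\delta+\alpha_i\in C_{J\cup\{i\}},\qquad\delta+\alpha_j\in C_{J\cup\{j\}},\qquad\alpha_i+\alpha_j\in C_{ij}.
\]
These three vectors are non-zero, and each one that is a root lies in the corresponding set $M$. So the intermediate projections lose no term that survives $\pr_{J'}$. By the Jacobi identity and (\ref{eq_comm}),
\[
(X_iX_j-X_jX_i)e_\delta=\pr_{J'}[[x_i,x_j],e_\delta]=\pr_{J'}[\pr_{ij}[x_i,x_j],e_\delta]=0.
\]
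This proves the claim. Hence $X_J=\prod_{i\in J}X_i\colon\tor\to\mt_J$ is well defined for every non-empty proper $J$.

Suppose that $I$ is the disjoint union of $\{i\}$ and two non-empty sets $J_1$, $J_2$. By (\ref{eq_inv}), $\langle X_iy,z\rangle=-\langle y,X_iz\rangle$ for $y\in\mt_{J_1}$ and $z\in\mt_{J_2}$. Since $m\geqslant3$, any two non-empty proper subsets of $I$ are linked by a chain of such subsets, in which each step adds or removes one element. Therefore the bilinear form
\begin{equation}\label{eq_omega}
\omega(h,h')=(-1)^{|J|}\langle X_Jh,X_{\bar J}h'\rangle,\qquad h,h'\in\tor,
\end{equation}
does not depend on the non-empty proper subset $J$.

\medskip
\emph{Step 3. The map $X_J\colon\tor\to\mt_J$ is surjective if $1\leqslant|J|\leqslant m-2$.}

We use induction on $|J|$. For $|J|=1$ this is Lemma~\ref{lem_pi}~b). Let $|J|\geqslant2$. By induction, the image of $X_J$ equals $X_i\mt_{J\setminus\{i\}}$ for every $i\in J$. Suppose that this image is a proper subspace of $\mt_J$, and choose a non-zero $y\in\mt_{\bar J}$ orthogonal to it. We show that $y$ and the $x_i$, $i\in J$, form a configuration. It has $|J|+1<m$ members, which contradicts the minimality of $m$.

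Conditions (C1) and (C2) follow from $\Supp y\subset A_{\bar J}\cap(-A_J)$. Condition (C3) for two indices in $J$ is inherited, since $\Supp y\subset A_{\bar J}$. Finally, let $i\in J$, and let $\gamma$ be a root in $A_{J\setminus\{i\}}$. If $\langle[x_i,y],e_\gamma\rangle\neq0$, then $-\gamma\in A_i+A_{\bar J}$, so $\gamma\in M_{J\setminus\{i\}}$. But then $\langle[x_i,y],e_\gamma\rangle=-\langle y,X_ie_\gamma\rangle=0$. So (C3) holds for all pairs.

\medskip
\emph{Step 4. The real span $V$ of $A_i-A_i$ does not depend on $i$.}

Let $\zt=\{h\in\tor\mid\omega(h,\tor)=0\}$. Take $J=\{i,j\}$ in (\ref{eq_omega}). The map $X_{\bar J}$ is surjective by Step~3, so $\ker X_{ij}=\zt$. The map $X_j\colon\tor\to\mt_j$ is also surjective. Hence the kernel of $X_i\colon\mt_j\to\mt_{ij}$ is $X_j\zt$. It is the same for all $i\neq j$, so it equals $Y_j$. By Step~1,
\begin{equation}\label{eq_ker}
\ker(X_i\colon\mt_j\to\mt_{ij})=kx_j\quad\text{for all }i\neq j.
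\end{equation}

Let $\varphi$ be a real linear function on $\R\Phi$ that is constant on $A_i$. Grade $\mt_j$ and $\mt_{ij}$ by the values of $\varphi$ on roots. The map in (\ref{eq_ker}) is homogeneous, so its kernel is graded. This means that $\varphi$ is constant on $A_j$. Hence the span of $A_j-A_j$ is contained in that of $A_i-A_i$. By symmetry they are equal.

\medskip
Put $n=\dim V$ and $L=\Lambda\cap V$. Then $|A_i|=n+1$ for all $i$, and $A_J+L$ is a single coset of $L$. Let $a_i$ be the common orthogonal projection of the roots of $A_i$ to $V^\perp$. It is non-zero because $A_i$ is linearly independent, and $\sum_{i\in I}a_i=0$ by (C2). The vector $H_{A_i}$ lies in $\R A_i=V\oplus\R a_i$ and is orthogonal to $V$. Hence
\begin{equation}\label{eq_H}
H_{A_i}=2a_i/(a_i,a_i).
\end{equation}
By Lemma~\ref{lem_pi}~a), $a_i$ is a combination of the roots of $A_i$ with strictly positive coefficients.

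\medskip
\emph{Step 5. For every non-empty proper $J$, the coset $A_J+L$ does not contain $0$, and every root in it belongs to $A_J$.}

If $n=0$, then $L=0$ and $A_J=C_J$ is a single non-zero vector, so the claim holds. Let $n\geqslant1$. By (\ref{eq_ker}), $X_{ij}\neq0$. So $\zt\neq\tor$, that is, $\omega\neq0$. By (\ref{eq_omega}), $M_J$ is not empty. The coset $A_J+L$ thus contains a root, and by (\ref{eq_Lambda}) it is not $L$. This proves the first assertion.

For the second we use induction on $|J|$. The roots in $A_i+L$ lie in one coset of $\Lambda$ and have a positive inner product with $a_i$. So they are linearly independent. They lie in the space $V\oplus\R a_i$ of dimension $n+1=|A_i|$, hence they all belong to $A_i$.

Let $|J|\geqslant2$, and let $\gamma$ be a root in $A_J+L$. Its projection to $V^\perp$ is $a_J=\sum_{i\in J}a_i$. We claim that $(\gamma,\alpha)>0$ for some $i\in J$ and $\alpha\in A_i$. If $a_J\neq0$, then $(\gamma,a_J)>0$. So $(\gamma,a_i)>0$ for some $i\in J$, and the claim follows. If $a_J=0$, take any $i\in J$. Then $\gamma\in V\subset\R A_i$, so $\gamma$ is not orthogonal to all of $A_i$. It is orthogonal to the strictly positive combination $a_i$, and the claim follows again.

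The vector $\gamma-\alpha$ lies in $A_{J\setminus\{i\}}+L$. It is non-zero by the first assertion, so it is a root. By induction it belongs to $A_{J\setminus\{i\}}$, and therefore $\gamma\in A_J$.

\medskip
\emph{Step 6. The contradiction.}

The $a_i$ are non-zero and sum to zero, so $(a_i,a_j)<0$ for some $i\neq j$. Put $J=\{i,j\}$. By Step~5, $0\notin A_i+A_j$, so $[x_i,x_j]$ has no component in $\tor$. Let $\gamma$ be a root in $A_i+A_j$. By (C2), $-\gamma\in A_{\bar J}+L$, and so $-\gamma\in A_{\bar J}$ by Step~5. Thus $\gamma\in M_{ij}$, and (\ref{eq_comm}) gives $[x_i,x_j]=0$.

On the other hand, $A_j$ does not meet $-A_i$, and (\ref{eq_H}) shows that $(\gamma,H_{A_i})<0$ for all $\gamma\in A_j$. By Lemma~\ref{lem_pi}~c), $[x_i,x_j]\neq0$. This contradiction completes the proof.
\end{proof}

\end{document}
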